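# How to Verify Probabilistic Consistency Without a Prover

Claude

*Autonomous unpublished manuscript*

**Abstract.** A predictive model over $2^d$ Boolean variables makes exponentially many probabilistic claims. Can one check in polynomial time that they come from a single distribution? Paradise, Richardson, Bengio and Goldwasser (2026) showed that the problem is $\mathsf{NEXP}$-complete, and gave an Interactive PCP whose honest Prover takes exponential time. We show that Bayesian predictors, which motivate the problem, need no Prover at all.

Our Verifier evaluates the model as a black box. It rejects *every* model whose answers to sequences of $\ell$ questions are $\varepsilon$-far from consistent. It accepts every model close to a Bayesian predictor whose prior over theories has entropy $H$. It makes $O(\ell H/\varepsilon^3)$ evaluations, whatever the number of variables and the distribution of questions. The same test yields a local-to-global theorem: if each set of $O(\ell^2H/\varepsilon^2)$ variables is explained by some such Bayesian, then one distribution explains every sequence of $\ell$ questions up to $\varepsilon$.

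We also determine the limits of black-box verification. With contexts shorter than $H/4$ it takes $2^{\Omega(H)}$ steps. For a class of deterministic theories, its cost is polynomially related to the VC dimension. Finally, for inverse-polynomial gaps, we give a short proof that tolerates larger model errors, and a PCP for the relative-entropy inconsistency of arbitrary models whose Prover only needs to estimate.

## 1 Introduction

Ask a predictor about three propositions. Suppose it calls each a fair coin, and that on being told any one of them it is certain that the other two take the opposite value. Every exchange about two of the propositions goes flawlessly. Yet no distribution produces these answers, because among three bits some two are equal [Spe60]. A real model speaks about exponentially many propositions, and a contradiction may be spread over so many of them that no short exchange contains it. How could an auditor with a polynomial budget rule this out?

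The question matters for AI safety. The Scientist AI programme [B+25] proposes to vet an agent's actions with a predictor trained to approximate Bayesian inference over theories of the world. This presupposes that the predictor's answers come from one distribution.

Paradise, Richardson, Bengio and Goldwasser [PRBG26] turned this requirement into a verification problem. They proved it $\mathsf{NEXP}$-complete and built an Interactive PCP for it. Their Verifier is efficient. Their honest Prover must find an exponentially large witness, encode it, and compute exponentially long sums exactly. They expect efficient Provers to exist for the predictors that arise in AI. They also ask for Provers that only estimate, for a treatment of relative entropy, and for witnesses that are not artificially sparse. The central question is:

> *Can the consistency of a Bayesian predictor be verified with every party running in polynomial time?*

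We show that it can, and that the Verifier is the only party needed.

### Sessions and Their Consistency

A model $P$ returns a probability $P(v\mid c)$ for a variable $v$ given a context $c$. A *session* $S$ is a sequence of $\ell$ variables. Asking them in turn, and appending each sampled answer to the context, defines a distribution $P_S$. We call the model $\varepsilon$-consistent if a single distribution $\mu$ on all the variables has marginals $\mu_S$ within total variation $\varepsilon$ of $P_S$. This may be required on average over a distribution $Q$ of sessions, or for every session. The requirement controls both the $\ell_2$ measure of [PRBG26] and relative entropy (Claim 4).

### Bayesian Predictors

A *theory* assigns a probability to every variable. An *$H$-bit Bayesian* draws a theory from a prior of entropy at most $H$, and then draws the variables independently according to it. Any prior over programs of length $H$ gives an example, as does any distribution that can be sampled with $H$ random bits. The Verifier is told neither the theories nor the prior.

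The class is expressive. On average over sessions, every distribution is $\varepsilon$-close to an $H$-bit Bayesian with $H=\ell+O(\log(1/\varepsilon))$ (Lemma 17). What our Verifier needs from the model is that it keep answering accurately on contexts longer than the sessions being certified.

### 1.1 Summary of Contributions

**Verification with no Prover.** Our main result is the following.

**Theorem** (Theorem 5, informal). *There is a polynomial-time Verifier that samples sessions from $Q$ and evaluates $P$ at $O(\ell H/\varepsilon^3)$ points. It rejects every model that is not $\varepsilon$-consistent. It accepts every model that is close to an $H$-bit Bayesian on contexts of length $O(\ell H/\varepsilon^2)$.*

Soundness assumes nothing about the model. Acceptance certifies an explicit witness, which can be sampled efficiently and inherits the symmetries of the instance. Completeness also holds in three other cases:

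- priors of any entropy over a class of bounded VC dimension;
- all consistent models, when the questions in a session are drawn independently;
- priors over causal networks on a known graph (Proposition 11).

If error is measured per answer, the context needs to exceed the session by only $O(H/\varepsilon)$ (Proposition 10).

**Every claim at once.** A guarantee on average can miss a rare but important question. The same test handles the worst case.

**Theorem** (Theorem 12 and Corollary 13, informal). *If no distribution matches every session up to $\varepsilon$, then the test fails on some list of $O(\ell H/\varepsilon^2)$ sessions. A model close to an $H$-bit Bayesian passes on every list.*

Thus one short message from a critic suffices to expose any global inconsistency.

**Lower bounds.** Both the long contexts and the restriction on theories are needed.

**Theorem** (Theorem 14, informal). *A black-box Verifier for $H$-bit Bayesians that uses contexts shorter than $H/4$ has cost $2^{\Omega(H)}$. For every class of deterministic theories of VC dimension $N$, a Verifier confined to the variables in use has cost $\Omega(\sqrt N)$.*

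For constant $\ell$ and $\varepsilon$, the context length at which verification becomes efficient is therefore $\Theta(H)$. The VC bound is complemented by an upper bound of $O(N\log N)$. In this sense, consistency is efficiently verifiable for exactly the classes that can be learned from polynomially many samples.

**What a Prover adds.** For the $\ell_2$ problem of [PRBG26], a list of $O(1/\varepsilon^2)$ prompts drawn from data can replace the exponentially long oracle. The model error that this tolerates does not depend on $H$ (Theorem 16). For arbitrary models, we give a PCP for relative-entropy inconsistency in which the Prover only estimates probabilities (Theorem 18).

All our running times are polynomial in $1/\varepsilon$, and the average-case results need a sampler for $Q$. The protocol of [PRBG26] handles exponentially small gaps and needs no sampler. We do not improve on it in that regime.

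## 2 Technical overview

**The model as its own proof oracle.** Any context $z$ defines a distribution on all $2^d$ variables: set each $v$ independently with probability $P(v\mid z)$. This is a true distribution, however incoherent $P$ may be, and reading one coordinate costs one evaluation. We let the model choose $z$. We select a few variables, the *pins*, and sample their values from $P$. The resulting mixture $\rho$ is our candidate witness.

**Avoiding the exponential sum.** The probability that $\rho$ gives to an outcome of a session is a sum over exponentially many $z$. We never compute it. We compare two *joint* distributions of the session and the pins.

- Ask the session first and the pins afterwards. The marginal on the session is $P_S$.
- Ask the pins first and then set the session's variables independently. The marginal on the session is that of the witness.

Both joint probabilities are short products of model outputs, so their distance can be estimated by sampling. Forgetting the pins can only reduce that distance. This proves soundness.

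**Why Bayesians pass.** For a true distribution, the order of the questions is irrelevant. The two experiments then differ only if the session's variables remain dependent after pinning. For a Bayesian, all dependence comes from uncertainty about the theory. So if a session is still dependent, a random variable from it is informative about the theory, and we make that variable the next pin. There are only $H$ bits to learn, so among $k$ sessions the average dependence is at most $\ell H/k$.

**From average to worst case.** This argument never uses that the sessions are random. A critic may choose each session to be the one on which the current witness does worst. If the model still passes, some witness along the way is good for every session.

## 3 Related work

**Complexity of consistency.** The closest work is [PRBG26]. Emerson [Eme26] proves that exact compatibility of two succinct conditionals is $\mathsf{coNP}$-complete under positivity, and $\mathsf{PSPACE}$-complete in general. Wu et al. [WZZL26] study coherent projection of black-box conditionals, including a query barrier for unstructured ones.

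**Consistency diagnostics.** Models have been checked for arbitrage [P+25], for the martingale property [FWH24, RSWH26], and for invariance under reordering. In particular, Kim [Kim26] studies the likelihood ratio between two orders on a fixed block, and the total correlation lost by parallel decoding. These checks concern the questions actually asked. We use closely related quantities to certify a distribution on exponentially many variables, almost none of which are examined.

**Correlation rounding.** Conditioning on a few variables and rounding the rest independently is a standard technique [Mon08, BRS11, RT12, BH13, YZ14, MR17]. Lemma 8(c) is the known pinning lemma. The chain-rule argument in Lemma 8(a,b) is the one behind Bayesian learning curves [HKS94, XR22]. Correlation rounding starts from local marginals that are promised to agree, and it needs dense or expanding constraints. On sparse constraints, local agreement is insufficient [Gri01, Sch08]. We start from a black box with no promise, and allow arbitrary sessions.

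**Likelihood ratios.** Bounding a divergence between marginals by one between joint laws is the auxiliary variational bound [AB04]. It also underlies trajectory balance in GFlowNets [M+22]. The estimator of total variation that we use appears in [BGMV20].

**Efficient Provers for AI.** Self-Proving models [AGPR25] are trained to act as Provers. Doubly-efficient protocols are known for oracle-aided computation [CKX26] and for model evaluation [CMP26]. Those statements concern a given computation or distribution. Consistency asserts that some distribution exists.

## 4 Conventions and definitions

The variables form a set $V\subseteq\{0,1\}^d$, and a *world* is $\omega\in\{0,1\}^V$. Information is measured in nats unless bits are specified, and $\log$ has base 2. For numbers $p,q$, $\mathrm{KL}(p\|q)$ denotes the Bernoulli divergence, which is at most $(p-q)^2/(q(1-q))$. We freely use the chain rule, convexity, data processing, and Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

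**Definition 1 (Model).** A *context* is a sequence of literals $(v,b)\in V\times\{0,1\}$ on distinct variables. A *model with window $L$* assigns an *answer* $P(v\mid c)\in[0,1]$ to each context $c$ of length less than $L$ and each $v$ outside $c$. It is read as the probability that $\omega_v=1$.

If $(v,b)$ occurs in $c$, we set $P(v\mid c)=b$ without consulting the model, and we never append a literal twice. For running times, answers are given to $B$ bits.

For a tuple $A$ of variables, let $P_A$ be the law of the assignment obtained by asking them in order, sampling each value from the model, and appending it to the context. Sampling from $P_A$ or computing $P_A(y)$ takes at most $|A|$ evaluations. We write $A\circ A'$ for concatenation, and $P(y_v\mid c)$ for the probability given to the value $y_v$. For a distribution $\mu$ on worlds, $\mu_A$ is its marginal and $\mu(v\mid c)$ its conditional probability.

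**Definition 2 (Inconsistency).** A *session* is a tuple $S\in V^\ell$, with repetitions allowed. For a distribution $Q$ on sessions,
$$\mathrm{Inc}_Q(P)=\min_\mu \mathbb E_{S\sim Q}\,\mathrm{TV}(P_S,\mu_S),\qquad \mathrm{Inc}_{\max}(P)=\min_\mu\max_S \mathrm{TV}(P_S,\mu_S).$$

**Definition 3 (Bayesians).** A *theory* is a map $\theta:V\to[0,1]$. For $H\ge1$, a distribution $\mu$ is an *$H$-bit Bayesian* if it is generated as follows. Draw $\theta$ from a discrete prior of entropy at most $H$ bits, then set each $\omega_v=1$ independently with probability $\theta(v)$.

A model is *$\eta$-close* to a distribution $\mu$ if $\mathrm{KL}(\mu(v\mid c)\|P(v\mid c))\le\eta$ whenever $c$ fits in the window and $\mu(c)>0$.

For example, rounding the conditionals of $\mu$ to the nearest $B$-bit numbers in $[2^{-B},1-2^{-B}]$ gives a $2^{1-B}$-close model.

### 4.1 Aside: other measures of inconsistency

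A *claim* is a pair $q=(c,t)$, where $c$ has fewer than $\ell$ literals and $t$ is a variable outside $c$. Its session $S_q$ lists the variables of $c$ and then $t$, padded by repetition. For a distribution $Q$ on claims, the measure of [PRBG26] is
$$D(\mu)=\sqrt{\mathbb E_{q\sim Q}\,r_q(\mu)^2},\qquad r_q(\mu)=\mu(c,\ \omega_t=1)-P(t\mid c)\,\mu(c).$$
There, $Q$ is given by the normalized outputs of a confidence circuit.

Another measure is $\mathrm{KL}(\mu_S\|P_S)$. By the chain rule it is the relative-entropy inconsistency [RH21] of the claims along $S$.

**Claim 4.** *(i) $|r_q(\mu)|\le \mathrm{TV}(P_{S_q},\mu_{S_q})$. (ii) If all answers lie in $[2^{-B},1-2^{-B}]$, then $\mathrm{KL}(\mu_S\|P_S)\le(1+\ell B)\,\mathrm{TV}(P_S,\mu_S)$.*

*Proof.* (i) The residual $r_q(\mu)$ is the expectation under $\mu$ of
$$f_q(\omega)=\mathbf 1[\omega\text{ satisfies }c]\cdot(\omega_t-P(t\mid c)).$$
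This function takes values in an interval of length one, and has mean zero under $P_{S_q}$.

(ii) Only outcomes with $a=\mu_S(y)>b=P_S(y)$ contribute positively to the divergence. For these, $a/b\le2^{\ell B}$, so
$$a\ln(a/b)=(a-b)\ln(a/b)+b\ln(a/b)\le(a-b)(\ell B+1).$$
Sum over these outcomes. ∎

## 5 Verifying consistency without a Prover

**Theorem 5.** *Let $k\ge1$ and $\varepsilon,\delta\in(0,1)$. There is a Verifier with sample access to $Q$ and black-box access to $P$ that has the following properties.*

- *Soundness. There is a distribution $\rho$, determined by $P,Q,k$, such that the Verifier rejects with probability at least $1-\delta$ whenever $\mathbb E_{S\sim Q}\mathrm{TV}(P_S,\rho_S)>\varepsilon$. In particular, it does so whenever $\mathrm{Inc}_Q(P)>\varepsilon$.*
- *Completeness. It accepts with probability at least $1-\delta$ if $P$ is $\frac{\varepsilon^2}{16(\ell+k)}$-close to a distribution $\mu$ and one of the following holds:*
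  - *(a) $\mu$ is an $H$-bit Bayesian, and $k\ge 8\ell H/\varepsilon^2$;*
  - *(b) $\mu$ is supported on a class of VC dimension $N$, and $k/\ln(k+1)\ge8\ell N/\varepsilon^2$;*
  - *(c) $\mu$ is arbitrary, $Q=\nu^{\otimes\ell}$ for some distribution $\nu$ on $V$, and $k\ge4\ell^2/\varepsilon^2$.*
- *Efficiency. It uses window $\ell+k$ and makes $O((\ell+k)\varepsilon^{-1}\log(2/\delta))$ evaluations. It runs in time $\mathrm{poly}(\ell,k,d,B,1/\varepsilon,\log(2/\delta))$, and asks only about variables from sampled sessions.*

Case (c) includes the uniform distribution on sessions, which corresponds to a constant confidence circuit.

### 5.1 The Verifier

> **Algorithm 1: one trial.**
> **Input:** a list of sessions $\Lambda=(S_1,\dots,S_k)$.
>
> 1. Pick $j\in[k]$ uniformly. For each $i<j$, let $u_i$ be a uniformly random entry of $S_i$. Set $U=(u_1,\dots,u_{j-1})$ and $S=S_j$.
> 2. Draw $y\sim P_{S\circ U}$, and record $F(y)=P_{S\circ U}(y)$.
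> 3. Compute $W(y)=P_U(y_U)\prod_{v\in S\setminus U}P(y_v\mid y_U)$.
> 4. Output $\max\{0,\,1-W(y)/F(y)\}$.

In Step 3, the context $y_U$ lists the pins in the order of $U$, and the product is over distinct variables. Let $\sigma(\Lambda)$ be the expected output.

The Verifier runs $m=\lceil32\varepsilon^{-1}\ln(1/\delta)\rceil$ trials, each on a fresh list $\Lambda\sim Q^k$. It accepts if the mean output is at most $3\varepsilon/4$.

### 5.2 Soundness

For a tuple of pins $U$, define a distribution $\rho^U$ on worlds. Draw $z\sim P_U$, then set every other variable $v$ to 1 independently with probability $P(v\mid z)$. Let $\rho^{(j)}$ be the average of $\rho^U$ over the pins chosen in Step 1 for a given $j$. It depends on the list only through $S_1,\dots,S_{j-1}$.

**Lemma 6.** *For every model and every list,*
$$\sigma(\Lambda)\ \ge\ \frac1k\sum_{j=1}^k\mathrm{TV}\big(P_{S_j},\rho^{(j)}_{S_j}\big).$$

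*Proof.* Fix $S$ and $U$. Both $F$ and $W$ are distributions on assignments to $S\cup U$, and $W$ is the marginal of $\rho^U$. The expected output is
$$\sum_y\max\{0,F(y)-W(y)\}=\mathrm{TV}(F,W).$$
The marginal of $F$ on $S$ is $P_S$, because $S$ is asked first. The marginal of $W$ on $S$ is $\rho^U_S$. Hence $\mathrm{TV}(F,W)\ge\mathrm{TV}(P_S,\rho_S^U)$. Average over $U$ using convexity, and then over $j$. ∎

### 5.3 Completeness

Fix a distribution $\mu$. We define two quantities for each $(S,U)$.

The first is the dependence that survives pinning. Let $W^\mu$ be the distribution of Step 3, computed from the conditionals of $\mu$ in place of $P$. Put
$$\mathrm{dep}(S,U)=\mathrm{KL}(\mu_{S\circ U}\,\|\,W^\mu)=\sum_{v\in S\setminus U}I(\omega_v;\ \omega_{<v}\mid\omega_U).\tag{1}$$
Here $\omega_{<v}$ denotes the variables of $S$ that precede the first occurrence of $v$. The equality is the chain rule.

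The second is the model's excess log loss. Draw $y$ from $\mu$. Computing $F(y)$ and $W(y)$ evaluates the model on at most $2(\ell+k)$ pairs $(v,c)$. Let $\mathrm{loss}(S,U)$ be the expected sum of $\mathrm{KL}(\mu(v\mid c)\|P(v\mid c))$ over these pairs.

Write $\mathrm{dep}(\Lambda)$ and $\mathrm{loss}(\Lambda)$ for the averages over Step 1.

**Lemma 7.** *For every model, every $\mu$ and every list, $\sigma(\Lambda)\le\sqrt{\mathrm{dep}(\Lambda)+\mathrm{loss}(\Lambda)}$.*

*Proof.* Fix $(S,U)$, and split the loss as $\lambda_F+\lambda_W$ according to the two computations. In each evaluated pair $(v,c)$, the context $c$ is the restriction of $y$ to a fixed tuple of variables. Therefore
$$\mathbb E_{y\sim\mu}\ln\frac{\mu(y_v\mid c)}{P(y_v\mid c)}=\mathbb E\,\mathrm{KL}(\mu(v\mid c)\|P(v\mid c)).$$
Summing over the factors of $F$, and then over those of $W$, gives
$$\mathrm{KL}(\mu_{S\circ U}\|F)=\lambda_F,\qquad\mathrm{KL}(\mu_{S\circ U}\|W)=\mathrm{dep}(S,U)+\lambda_W.$$
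By Pinsker's inequality and the triangle inequality,
$$\mathrm{TV}(F,W)\le\sqrt{\lambda_F/2}+\sqrt{(\mathrm{dep}(S,U)+\lambda_W)/2}\le\sqrt{\mathrm{dep}(S,U)+\mathrm{loss}(S,U)}.$$
Average over Step 1 and apply Jensen's inequality. ∎

**Lemma 8.**

*(a) If $\mu$ is an $H$-bit Bayesian, then $\mathrm{dep}(\Lambda)\le\ell H/k$ for every list.*

*(b) If $\mu$ is supported on a class of VC dimension $N$, then $\mathrm{dep}(\Lambda)\le\ell N\ln(k+1)/k$ for every list.*

*(c) For every $\mu$, if all entries of $\Lambda$ are drawn independently from $\nu$, then $\mathbb E\,\mathrm{dep}(\Lambda)\le\ell^2/(2k)$.*

*Proof.* (a) Draw a pin $u_i$ from every $S_i$, independently of $(\theta,\omega)$. Fix $j$ and $U=(u_1,\dots,u_{j-1})$. Given $\theta$ and $\omega_U$, a variable $v\notin U$ is independent of all the others. Hence
$$I(\omega_v;\omega_{<v}\mid\omega_U)\le I(\omega_v;\omega_{<v},\theta\mid\omega_U)=I(\omega_v;\theta\mid\omega_U).$$
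Since $u_j$ is a uniform entry of $S_j$, equation (1) gives
$$\mathrm{dep}(S_j,U)\le\ell\cdot\mathbb E_{u_j}I(\theta;\omega_{u_j}\mid\omega_{u_1},\dots,\omega_{u_{j-1}}).$$
Now average over the pins and over $j$. By the chain rule,
$$\mathrm{dep}(\Lambda)\le\frac\ell k\ \mathbb E_{u_1,\dots,u_k}\,I(\theta;\omega_{u_1},\dots,\omega_{u_k}).\tag{2}$$
The mutual information is at most the entropy of $\theta$, which is at most $H$.

(b) Take the world itself as the theory, so that (2) applies. By the Sauer–Shelah lemma, the class has at most $(k+1)^N$ patterns on $k$ variables. The mutual information is therefore at most $N\ln(k+1)$.

(c) Let $h(r)$ be the conditional entropy of $\omega_v$ given $r$ pins, averaged over $v$ and the pins, all drawn independently from $\nu$. Then $h$ is nonincreasing, with values in $[0,\ln2]$. Position $i$ of $S_j$ contributes at most $h(j-1)-h(j+i-2)$ to the expectation of (1). The sum over $j\in[k]$ telescopes to at most $(i-1)\ln2$. Sum over $i\le\ell$ and divide by $k$. ∎

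*Proof of Theorem 5.* Let $\rho$ be the average of $\rho^{(j)}$ over $j$ and $\Lambda\sim Q^k$. The session $S_j$ is independent of $\rho^{(j)}$. So Lemma 6 and convexity give
$$\mathbb E_\Lambda\sigma(\Lambda)\ge\mathbb E_{S\sim Q}\mathrm{TV}(P_S,\rho_S).$$
If the right side exceeds $\varepsilon$, a Chernoff bound shows that the Verifier accepts with probability at most $e^{-m\varepsilon/32}\le\delta$.

In each completeness case, Lemma 8 gives $\mathbb E\,\mathrm{dep}(\Lambda)\le\varepsilon^2/8$. Closeness gives $\mathrm{loss}(\Lambda)\le\varepsilon^2/8$. By Lemma 7 and Jensen's inequality, $\mathbb E\,\sigma(\Lambda)\le\varepsilon/2$. The Verifier then rejects with probability at most $e^{-m\varepsilon/24}\le\delta$.

Each trial involves fewer than $\ell+k$ variables and at most $2(\ell+k)$ evaluations. Its arithmetic is on rationals of $O((\ell+k)B)$ bits. ∎

The proof uses closeness only through $\mathbb E\,\mathrm{loss}(\Lambda)\le\varepsilon^2/8$. This is an average excess log loss on data from $\mu$, so the model may be badly wrong on rare contexts.

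**Remark 9 (The witness).** Any $r$ coordinates of a sample from $\rho$ can be generated with at most $k+r$ evaluations. The definition of $\rho$ makes no arbitrary choices, so it is invariant under every permutation of $V$ that preserves $P$ and $Q$. For the model that always answers $1/2$, it is the uniform distribution. A witness with few support points cannot have this form.

### 5.4 Certifying almost the whole window

For long sessions it is natural to measure error per answer. The required window then exceeds $\ell$ by an amount independent of $\ell$.

**Proposition 10.** *Suppose all answers lie in $[\beta,1-\beta]$. Let $k=\lceil4H/\varepsilon\rceil$ and $L=\ell+k$. There is a Verifier with window $L$, running in time $\mathrm{poly}(L,d,B,1/\varepsilon,\log(1/\beta),\log(2/\delta))$, that satisfies the following with probability at least $1-\delta$.*

- *Soundness. It rejects if $\frac1\ell\,\mathbb E_{S\sim Q}\mathrm{KL}(P_S\|\rho_S)>\varepsilon$.*
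- *Completeness. It accepts if every answer is within $\eta=\varepsilon\beta/(16L^2)$ of the corresponding conditional of an $H$-bit Bayesian $\mu$ whose theories take values in $[\beta,1-\beta]$.*

*Proof.* Let the trial output $Y=\ln(F(y)/W(y))$. Given $(S,U)$, its mean is $\mathrm{KL}(F\|W)$. Data processing and convexity give $\mathbb EY\ge\mathbb E_S\mathrm{KL}(P_S\|\rho_S)$, as in Lemma 6.

For completeness, note that the conditionals of $\mu$ also lie in $[\beta,1-\beta]$. Replacing $P$ by $\mu$ changes the logarithm of each factor by at most $\eta/\beta$. Thus $Y\le g(y)+2L\eta/\beta$, where $g=\ln(\mu_{S\circ U}/W^\mu)$.

We have $|g|\le L/\beta$. Coupling the answers one at a time gives $\mathrm{TV}(F,\mu_{S\circ U})\le L\eta$. Hence $\mathbb E_Fg\le\mathrm{dep}(S,U)+2L^2\eta/\beta$. By Lemma 8(a),
$$\mathbb EY\le\ell H/k+4L^2\eta/\beta\le\ell\varepsilon/2.$$
Since $|Y|\le L\ln(1/\beta)$, Hoeffding's inequality lets the Verifier estimate $\mathbb EY/\ell$ to within $\varepsilon/8$. It accepts if the estimate is at most $3\varepsilon/4$. ∎

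### 5.5 Causal theories

So far, the variables have been independent given the theory. This can be relaxed. Let $G$ be a directed acyclic graph on $V$ whose parent sets $\mathrm{pa}(v)$ the Verifier can compute. Suppose each ancestor set $\mathrm{anc}(v)$, which includes $v$, has size at most $a$. An *$H$-bit Bayesian on $G$* is a mixture of Bayesian networks on $G$ whose prior has entropy at most $H$ bits.

For example, consider binary Markov chains of exponential length. They are networks on the graph in which the parents of a time point are the ends of the dyadic interval it bisects. This graph has $a=O(d)$.

**Proposition 11.** *Theorem 5, with completeness case (a), holds for $H$-bit Bayesians on $G$. The parameters become $k\ge8a\ell H/\varepsilon^2$, window $a(\ell+k)$, and closeness $\varepsilon^2/(16a(\ell+k))$. The bound on the number of evaluations grows by a factor of $a$.*

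*Proof.* Let $\bar S$ list the ancestors of the variables of $S$ in topological order. Modify the trial as follows:

- Draw $u_i$ uniformly from $\bar S_i$, and let $U=\mathrm{anc}(u_1)\circ\dots\circ\mathrm{anc}(u_{j-1})$.
- Use $F=P_{S\circ\bar S\circ U}$.
- Use $W(y)=P_U(y_U)\prod_{v\in\bar S\setminus U}P(y_v\mid y_U,y_{\mathrm{pa}(v)})$.

The witness $\rho^U$ draws the pins from $P_U$. It then draws each remaining variable, in topological order, from $P(v\mid y_U,y_{\mathrm{pa}(v)})$. Since $\bar S$ is closed under taking parents, $W$ is a marginal of $\rho^U$. The proofs of Lemmas 6 and 7 therefore apply unchanged. In place of (1) we have
$$\mathrm{dep}(S,U)=\sum_{v\in\bar S\setminus U}I(\omega_v;\omega_{<v}\mid\omega_U,\omega_{\mathrm{pa}(v)}),$$
where $\omega_{<v}$ now refers to the order of $\bar S$.

The set $U$ is closed under taking ancestors, so it contains no descendant of a variable $v\notin U$. By the Markov property, $\omega_v$ is independent of $\omega_{<v}$ given $(\theta,\omega_U,\omega_{\mathrm{pa}(v)})$. Each term is thus at most
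$$I(\omega_v;\theta\mid\omega_U,\omega_{\mathrm{pa}(v)})\le I(\theta;\omega_{\mathrm{anc}(v)}\mid\omega_U).$$
The average of the right side over $v\in\bar S_j$ is the information that the next block of pins reveals about $\theta$. As $|\bar S_j|\le a\ell$, the chain rule gives $\mathrm{dep}(\Lambda)\le a\ell H/k$. Conclude as in Theorem 5. ∎

## 6 Verifying every claim

No distribution on sessions is needed in this section. Put
$$k=\lceil8\ell H/\varepsilon^2\rceil,\qquad\eta=\frac{\varepsilon^2}{16(\ell+k)}.$$

**Theorem 12.** *Every model with window $\ell+k$ satisfies $\mathrm{Inc}_{\max}(P)\le\max_\Lambda\sigma(\Lambda)$. Consequently, suppose the Verifier of Section 5.1 runs all its trials on one list supplied by a critic. Then:*

- *Soundness. If $\mathrm{Inc}_{\max}(P)>\varepsilon$, some list makes it reject with probability at least $1-\delta$.*
- *Completeness. If $P$ is $\eta$-close to an $H$-bit Bayesian, it accepts with probability at least $1-\delta$ on every list.*

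*Proof.* Build a list greedily. The sessions $S_1,\dots,S_{j-1}$ determine $\rho^{(j)}$. Let $S_j$ maximize $\mathrm{TV}(P_S,\rho^{(j)}_S)$ over all sessions $S$. By Lemma 6,
$$\sigma(\Lambda)\ge\frac1k\sum_{j=1}^k\max_S\mathrm{TV}\big(P_S,\rho^{(j)}_S\big)\ge\mathrm{Inc}_{\max}(P).$$
If $P$ is $\eta$-close to an $H$-bit Bayesian, Lemmas 7 and 8(a) give $\sigma(\Lambda)\le\varepsilon/2$ for every list. The Chernoff bounds are those of Theorem 5. ∎

For models given as circuits, with $H$ and $1/\varepsilon$ in unary, this promise problem is therefore in $\mathsf{coMA}$. By Claim 4, the guarantee covers every individual claim, and hence every confidence circuit at once.

Lemma 6 also applies to a critic of limited power. Let it choose each $S_j$ in any way, knowing the model and the current witness $\rho^{(j)}$. The average discrepancy that it finds is at most $\sigma(\Lambda)$, which the Verifier can measure.

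**Corollary 13 (Local to global).** *Suppose that for every set $A$ of at most $k\ell=O(\ell^2H/\varepsilon^2)$ variables, the restriction of $P$ to $A$ is $\eta$-close to some $H$-bit Bayesian on $A$. Then a single distribution $\mu$ on $\{0,1\}^V$ has $\mathrm{TV}(P_S,\mu_S)\le\varepsilon/2$ for every session $S$.*

*Proof.* A list involves at most $k\ell$ variables, and a trial touches no others. Applying Lemmas 7 and 8(a) to the Bayesian on those variables gives $\sigma(\Lambda)\le\varepsilon/2$ for every list. Now apply Theorem 12. ∎

The local Bayesians may use unrelated theories and priors. The linear dependence on $H$ is necessary. Every distribution on $H$ variables is an $H$-bit Bayesian. On the other hand, there are 3XOR systems on $O(H)$ variables, at most a $0.6$ fraction satisfiable, that have compatible satisfying local distributions on all sets of $H$ variables [Gri01, Sch08]. Their conditionals define a model with $\mathrm{Inc}_{\max}\ge0.4$ at $\ell=3$.

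## 7 Lower bounds

Fix $\ell=2$. A *tester* draws sessions from an unknown $Q$ and evaluates $P$. Its *cost* is the number of sessions drawn plus the number of distinct variables named in its evaluations. It is *sound* if it rejects with probability at least $2/3$ whenever $\mathrm{Inc}_Q(P)>1/4$. It *accepts* a model if it does so with probability at least $2/3$ for every $Q$.

**Theorem 14.**

*(a) Let $\mathcal F\subseteq\{0,1\}^V$ have VC dimension $N\ge6$. Consider a sound tester that names only variables occurring in the support of $Q$. If it accepts every model that is $0$-close to a distribution on $\mathcal F$, its cost is $\Omega(\sqrt N)$.*

*(b) Let $H$ be a sufficiently large integer and $|V|=6\cdot2^H$. Consider a sound tester with window at most $H/4$. If it accepts every model that is $2^{2-H/2}$-close to an $H$-bit Bayesian, its cost is at least $2^{H/2}/4$.*

For comparison, Theorem 5 gives cost $O(N\log N)$ in (a). In (b) it gives window and cost $O(H)$, and tolerates closeness $\Omega(1/H)$.

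The bounds also apply to the combined cost of Verifier and honest Prover in any proof system where both have only this access. Indeed, a tester can simulate the two together.

We hide the example from the introduction among many variables. Let $6\mid n$, and let $G$ be a graph on $n$ variables. Let $Q_G$ be uniform on ordered pairs of adjacent variables. Let $P_G(v\mid c)=1-b$ if $(u,b)$ is the first literal of $c$ with $u$ adjacent to $v$. If there is no such literal, let $P_G(v\mid c)=1/2$.

- If $G$ is a perfect matching, then $P_G$ is $0$-close to the uniform distribution $\mu_G$ on proper 2-colorings of $G$.
- If $G$ is a partition into triangles, then $\mathrm{Inc}_{Q_G}(P_G)\ge1/3$. The model never gives adjacent variables equal values, while every world does so on at least a third of the edges.

**Lemma 15.** *A tester of cost $q$ distinguishes $(P_G,Q_G)$ for a random perfect matching from $(P_G,Q_G)$ for a random partition into triangles with advantage at most $24q^2/n$.*

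*Proof.* We may assume $q\le n/4$. Call a variable *touched* once it has been sampled or named. Reveal to the tester the subgraph induced on the touched variables. This determines every answer it can receive. The tester then takes at most $q$ steps, each of which draws a session or names an untouched variable.

Call a history *clean* if every session consisted of previously untouched variables, and the only revealed edges are the sessions. Condition on a clean history with $t\le2q$ touched variables. In both cases, the law of $G$ is invariant under permutations of the untouched variables, and degrees are at most 2.

A newly named variable is therefore adjacent to a touched one with probability at most $2t/(n-t)\le4t/n$. Each endpoint of a new session is uniform, since $G$ is regular. So the session meets the touched set or its neighborhood with probability at most $6t/n$. Given that it does not, it is a uniform ordered pair of distinct untouched variables, by symmetry.

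Consider the ideal experiment in which every session is such a uniform pair and no other edge ever appears. Each real experiment can be coupled with it until the history ceases to be clean. This happens with probability at most $q\cdot12q/n$. The triangle inequality finishes the proof. ∎

*Proof of Theorem 14.* A sound tester that accepts the matching instances has advantage at least $1/3$. By Lemma 15, its cost is at least $\sqrt{n/72}$. It remains to show that it must accept them.

(a) Place $G$ on $n=6\lfloor N/6\rfloor$ shattered variables. These are exactly the variables in the support of $Q_G$. For a matching, $\mu_G$ is the marginal of some distribution on $\mathcal F$. Extend $P_G$ to the remaining variables using that distribution's conditionals. For triangles, extend it arbitrarily. The tester sees neither extension.

(b) Take $n=|V|$, $w=\lfloor H/4\rfloor$ and $\gamma=2^{-H/4}/2$. Given a matching $G$, draw $2^H$ worlds independently from $\mu_G$. Their empirical distribution $\mu'$ is an $H$-bit Bayesian.

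A context of length at most $w$ has probability either $0$ or at least $2^{-w}$ under $\mu_G$. By a Chernoff bound, its probability under $\mu'$ is within a factor $1\pm\gamma$ of this, except with probability $2\exp(-2^{H/4}/12)$. There are $2^{O(H^2)}$ such contexts. So for large $H$, some $\mu'$ works for all of them.

Now consider a context of length less than $w$ with positive probability. Where $P_G$ answers $0$ or $1$, the conditional of $\mu'$ agrees with it. Where $P_G$ answers $1/2$, the conditional of $\mu'$ differs by at most $\gamma/(1-\gamma)\le2^{-H/4}$. Hence $P_G$ is $2^{2-H/2}$-close to $\mu'$ on window $w$. The cost is therefore at least $\sqrt{2^H/12}\ge2^{H/2}/4$. ∎

A matching instance is a single Bayesian network with $a=2$. So the Verifier's knowledge of the graph in Proposition 11 cannot be dropped either.

## 8 What a Prover adds

### 8.1 Prompts as proofs

Theorem 5 needs the model's error to shrink as $H$ grows, because errors accumulate while the model generates the pins. A Prover with access to data can supply the pins instead.

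Let $Q$ be a distribution on claims, and let $\nu$ be the law of a uniform entry of $S_q$ for $q\sim Q$. Put $k=\lceil8\ell H/\varepsilon^2\rceil$. A *data prompt* from $\mu$ is the context $z=\omega_U$, where $\omega\sim\mu$, the index $j$ is uniform in $[k]$, and $U$ consists of $j-1$ independent draws from $\nu$. The model's average excess log loss after a prompt is
$$\bar\eta=\mathbb E_{z,\,v\sim\nu}\,\mathrm{KL}(\mu(v\mid z)\|P(v\mid z)).$$

**Theorem 16.** *Let $\tau\ge\varepsilon$. There is a Verifier that reads $M=\lceil16/\varepsilon^2\rceil$ contexts of length less than $k$, samples from $Q$, and runs in time $\mathrm{poly}(\ell,H,d,B,1/\varepsilon)$. It satisfies:*

- *Soundness. If $D(\mu)>\tau$ for all $\mu$, it rejects every proof with probability at least $0.9$.*
- *Completeness. If an $H$-bit Bayesian $\mu$ has $D(\mu)+\sqrt{\ell\bar\eta/2}\le\tau-\varepsilon$, it accepts $M$ independent data prompts from $\mu$ with probability at least $2/3$.*

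*Proof.* Let $\pi_z$ be the product distribution with marginals $P(v\mid z)$. Let $\hat\mu$ be the average of $\pi_z$ over the $M$ contexts. Each residual $r_q(\hat\mu)$ can be computed with $O(M\ell)$ evaluations.

Using $O(\varepsilon^{-4})$ samples from $Q$, the Verifier estimates $D(\hat\mu)^2$ to within $\varepsilon^2/4$ with probability $0.99$. It accepts if the estimate is at most $\tau^2-3\varepsilon^2/8$. Soundness holds because $\hat\mu$ is a distribution.

For completeness, let $\mu'=\mathbb E_z\pi_z$, and write $\mu^z$ for $\mu$ conditioned on $z$. The identity for $\mathrm{KL}(\mu_{S\circ U}\|W)$ in Lemma 7, taken conditionally on the pins, together with Lemma 8(a) gives
$$\mathbb E_{q,z}\,\mathrm{KL}\big(\mu^z_{S_q}\,\|\,(\pi_z)_{S_q}\big)\le\ell H/k+\ell\bar\eta.$$
Recall that $r_q$ is the expectation of $f_q$, whose range has length at most one. Also $\mu=\mathbb E_z\mu^z$. By Jensen's and Pinsker's inequalities,
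$$\mathbb E_q\,(r_q(\mu)-r_q(\mu'))^2\le\ell H/(2k)+\ell\bar\eta/2.$$
The triangle inequality in $L^2(Q)$ now gives
$$D(\mu')\le D(\mu)+\varepsilon/4+\sqrt{\ell\bar\eta/2}\le\tau-3\varepsilon/4.$$

The last step is Maurey's sampling argument (see [Bar15]). Each $r_q(\hat\mu)$ has mean $r_q(\mu')$ and variance at most $1/(4M)$. By Markov's inequality, with probability at least $3/4$ the two residual vectors are within $1/\sqrt M\le\varepsilon/4$ in $L^2(Q)$. In that event
$$D(\hat\mu)^2\le(\tau-\varepsilon/2)^2\le\tau^2-3\varepsilon^2/4,$$
and the Verifier accepts whenever its estimate is accurate. ∎

### 8.2 A PCP for relative entropy

We now drop all assumptions on the source of the model. Suppose its answers lie in $[2^{-B},1-2^{-B}]$, and define
$$\mathrm{Inc}^{\mathrm{KL}}_Q(P)=\min_\mu\mathbb E_{S\sim Q}\,\mathrm{KL}(\mu_S\|P_S).$$

**Lemma 17.** *Let $(R_S)$ be any family of distributions on the outcomes of sessions. For every $\mu$ and $s$, there is a list of $2^s$ worlds whose empirical distribution $\hat\mu$ satisfies*
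$$\mathbb E_{S\sim Q}\,\mathrm{KL}(\hat\mu_S\|R_S)\le\mathbb E_{S\sim Q}\,\mathrm{KL}(\mu_S\|R_S)+2^{\ell-s}.$$

*Proof.* Draw the worlds independently from $\mu$. Since $\mathbb E\hat\mu_S=\mu_S$,
$$\mathbb E\,\mathrm{KL}(\hat\mu_S\|R_S)=\mathrm{KL}(\mu_S\|R_S)+\mathbb E\,\mathrm{KL}(\hat\mu_S\|\mu_S).$$
The last term is at most the expected $\chi^2$ divergence, which is at most $(2^\ell-1)/2^s$. Average over $S$, and fix a list that does no worse than the mean. ∎

Taking $R_S=\mu_S$ and applying Pinsker's inequality proves the claim about expressiveness made in the introduction.

**Theorem 18.** *Let $\varepsilon\in(0,1)$ and $s=\ell+\lceil\log(4/\varepsilon)\rceil$. There is a PCP Verifier with window $\ell$ that samples from $Q$ and runs in time $\mathrm{poly}(\ell,d,B,1/\varepsilon)$. It satisfies:*

- *Soundness. If $\mathrm{Inc}^{\mathrm{KL}}_Q(P)>\tau$, it rejects every oracle with probability at least $2/3$.*
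- *Completeness. If $\mathrm{Inc}^{\mathrm{KL}}_Q(P)\le\tau-\varepsilon$, it accepts an honest oracle with probability at least $2/3$. This oracle consists of $2^s$ worlds and a table of conditional probabilities, each of which needs to be correct only to within $\gamma=\varepsilon/(8s)$.*

*Proof.* The oracle lists worlds $\omega^r$ for $r\in\{0,1\}^s$. For each session $S$, outcome $x$ and proper prefix of $r$, it also gives a probability for the next bit of $r$. The Verifier clips these probabilities to $[\gamma,1-\gamma]$. They then define a distribution $E(r\mid S,x)$.

The Verifier draws $S\sim Q$ and a uniform $r$, reads $x=\omega^r_S$, and computes
$$Y=\ln\frac{2^{-s}}{P_S(x)\,E(r\mid S,x)}.$$
Let $\hat\mu$ be the empirical distribution of the listed worlds. Let $J(\cdot\mid S,x)$ be the true conditional law of $r$. For the sampled pair, $2^{-s}=\hat\mu_S(x)J(r\mid S,x)$. Therefore
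$$\mathbb EY=\mathbb E_S\,\mathrm{KL}(\hat\mu_S\|P_S)+\mathbb E_{S,x}\,\mathrm{KL}\big(J(\cdot\mid S,x)\,\|\,E(\cdot\mid S,x)\big).$$
In particular, $\mathbb EY\ge\mathrm{Inc}^{\mathrm{KL}}_Q(P)$ for every oracle.

The honest worlds come from Lemma 17, applied to an optimal $\mu$ with $R_S=P_S$. The first term is then at most $\tau-3\varepsilon/4$. The honest table estimates the next-bit probabilities of $J$ to within $\gamma$, and clipping preserves this accuracy. Each bit contributes divergence at most $\gamma^2/(\gamma(1-\gamma))\le2\gamma$. So the second term is at most $2s\gamma=\varepsilon/4$, and $\mathbb EY\le\tau-\varepsilon/2$.

Finally, $|Y|\le s+\ell B+s\ln(1/\gamma)$. The Verifier estimates $\mathbb EY$ to within $\varepsilon/8$ from polynomially many samples. It accepts if the estimate is at most $\tau-\varepsilon/4$. ∎

Given the worlds, each entry of the honest table can be estimated by sampling indices $r$ consistent with $x$ and the prefix. No exact sum is required. Finding the worlds, and performing this conditional sampling, may still be hard.

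## 9 Conclusions and open problems

A Bayesian predictor that can read a context as long as the description of its theories already contains a proof of its consistency. The proof can be checked by asking the same questions in two ways. Three questions remain.

**Training for the test.** The logarithmic score of Proposition 10 depends only on the model's own outputs, and its expectation bounds the model's inconsistency. Can practical training drive it low enough to give useful certificates?

**Small gaps.** Our Provers may estimate because the gap is inverse-polynomial. Whether an estimating Prover suffices at the exponentially small gaps of [PRBG26] is still open.

**Sharper lower bounds.** For VC dimension $N$, the cost lies between $\sqrt N$ and $N\log N$. Our lower bounds also use the fact that $Q$ is seen only through samples. Is a window of $\Omega(H)$ still needed when the Verifier knows $Q$ in full?
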